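\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{{\underline{\omega}}}
\newcommand{\PP}{\tilde{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quenched large deviations without hyperbolicity]{Quenched large deviations for random dynamical systems without hyperbolicity}
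\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large deviations along a fixed typical realization of an i.i.d.\ composition of $C^{1+\alpha}$ maps of a compact manifold. The noise has bounded transition densities, and no expansion or hyperbolicity is assumed. We prove a full quenched large deviation principle for volume preserving diffeomorphisms with a non-degenerate two-point motion, in every dimension $d\ge2$, and for covering systems of circle maps. The rate function is the sum of the positive Lyapunov exponents minus the fibre entropy. This applies to the standard map with any non-zero parameter and arbitrarily small additive noise. For arbitrary maps, we show that this defect in Ruelle's inequality equals the rate of mutual information between the position and the future noise, and we compute the quenched pressure of every continuous observable.
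\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quenched large deviations: a brief survey}

Consider maps of a compact manifold which are drawn independently and composed. A limit theorem for the resulting orbits is called annealed if one averages over the maps, and quenched if it holds for almost every fixed sequence of maps. Aimino, Nicol and Vaienti \cite{ANV} proved an annealed large deviation principle (LDP) for systems whose averaged transfer operator has a spectral gap. They noticed that the Borel--Cantelli lemma turns it into a quenched upper bound, and they left the quenched lower bound as an open problem. The difficulty is that an annealed deviation can be produced by atypical noise, while a quenched one must be produced by the initial point alone.

For uniformly hyperbolic maps, Young \cite{Y} and Kifer \cite{K90} computed the volume of the set of points whose orbit imitates a given invariant measure. Its exponential rate of decay is the sum of the positive Lyapunov exponents minus the entropy. There are quenched versions for random expanding maps \cite{K91} and for small random perturbations of Axiom A systems \cite{LZ}. Without hyperbolicity the deterministic statement is false: in a figure-eight attractor, a set of positive volume imitates the Dirac mass at a saddle. Even for interval maps, the rate function in the LDP of Chung, Rivera-Letelier and Takahasi \cite{CRT} is only a regularization of the expected one.

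Later quenched results also rest on some form of hyperbolicity. The spectral method of \cite{DFGV} gives an LDP near the mean for uniformly expanding cocycles, and \cite{DS} extends it to cocycles which expand on average, for suitably rescaled observables. The recent level-2 principle of \cite{LZZ} assumes a fibre specification property and upper semicontinuity of the entropy. Another approach, used in \cite{DKK,ALS,ANV}, goes through the motion of two points driven by the same noise. It now reaches large classes of non-uniformly hyperbolic diffeomorphisms \cite{DD,BH}, and gives quenched central and local limit theorems, but for large deviations it has given only upper bounds \cite{BH}. We know of no earlier quenched lower bound with a matching rate for a system such as the standard map with additive noise.

\subsection{Quenched large deviations: new results}

We show that non-degeneracy of the noise can replace hyperbolicity. Let $m$ be the normalized volume, and let $\cE_n(\w,x)$ be the empirical measure of the orbit of $(\w,x)$ under the skew product. For an invariant measure $Q$ with the correct noise marginal, let $\chi(Q)$ be the integrated sum of its positive exponents and $h(Q)$ its fibre entropy. Our main result is that, for almost every realization $\w$, the laws of $\cE_n(\w,\cdot)$ under $m$ satisfy a full LDP with rate $\chi-h$. Informally,
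\[
m\{x:\cE_n(\w,x)\approx Q\}\approx e^{-n(\chi(Q)-h(Q))}\qquad\text{for every }Q .
\]
We prove this for volume preserving diffeomorphisms in any dimension $d\ge2$, assuming only a bound on the transition density of the two-point motion (Theorem \ref{thmV}). Every volume preserving $C^{1+\alpha}$ diffeomorphism has arbitrarily small random perturbations of this kind. We also prove it for surjective circle maps with bounded transition densities, a unique stationary measure and the random covering property of \cite{ANV} (Theorem \ref{thmC}). Here critical points and sinks are allowed, and the maps need not preserve a common measure.

In both cases one set of realizations of full probability serves for all continuous observables, and the deviations need not be small (Corollary \ref{level1}). This settles the problem of \cite{ANV} for these systems. The lower bound does hold, but in general its rate is not the annealed one (Example \ref{gap}).

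The starting point is an identity valid for arbitrary $C^{1+\alpha}$ maps with bounded transition densities. For every invariant measure $Q$,
\[
\chi(Q)-h(Q)=\lim_{n\to\infty}\frac1n\,\mathrm{Inf}_Q(x\,;\,\omega_1,\dots,\omega_n),
\]
where $\mathrm{Inf}_Q$ denotes mutual information (Theorem \ref{thmE}). For a stationary measure the right side vanishes, and one recovers the entropy formula of Ledrappier and Young \cite{LY}. In the same generality we obtain the quenched upper bound, the lower bound at ergodic measures, and the formula
\[
\lim_{n\to\infty}\frac1n\log\int e^{S_n\varphi(\w,x)}\,dm(x)=\max_Q\big(Q(\varphi)+h(Q)-\chi(Q)\big)
\]
for every continuous $\varphi$ (Theorem \ref{thmP}). The identity also shows that the fibre entropy is upper semicontinuous, which fails for deterministic maps of finite smoothness \cite{Mi}.

Several ingredients come from earlier work. Describing a quenched rate by a relative entropy with a constrained marginal goes back to Comets \cite{Co}, and Crauel \cite{Cr} related dependence on the future noise to non-zero exponents. Our lower bound at ergodic measures follows Young \cite{Y}, with exponentially small Bowen balls as in \cite{BR}, and one half of the identity adapts Ma\~n\'e's proof of Pesin's formula \cite{Ma}. The main new step concerns non-ergodic measures. There one must join orbit segments which have different numbers of positive exponents, and possibly zero exponents, and no shadowing lemma is available. We arrange the segments by decreasing unstable dimension and join them by a second moment estimate, in the spirit of the energy method for intersections of fractal sets \cite{Mat}.

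Our hypotheses exclude systems generated by finitely many maps. For general dissipative systems in dimension $d\ge2$, we do not prove the lower bound at non-ergodic measures.

\subsection{Plan of the paper}

Section \ref{framework} contains the assumptions and the examples. Section \ref{upper} proves an upper bound in terms of relative entropy, and Section \ref{volume} a lower bound in terms of exponents and entropy. Section \ref{formula} identifies the two rates. The full LDP is proved in Section \ref{conservative} for volume preserving systems and in Section \ref{conformal} for one-dimensional ones. Section \ref{birkhoff} returns to Birkhoff sums.

We write $C$ for positive constants, not necessarily the same at each occurrence, and $Q(\varphi)$ for $\int\varphi\,dQ$.

\section{Framework and examples}\label{framework}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d$ and diameter $1$, with normalized volume $m$. Let $(\Omega,\mathbb P)$ be a Polish probability space and $\omega\mapsto T_\omega$ a continuous map from $\Omega$ to $C^1(M,M)$. The maps $T_\omega$ may be non-invertible and may have critical points. Put $\PP=\mathbb P^{\otimes\mathbb N}$, with expectation $\E$, and $T^n_\w=T_{\omega_n}\circ\dots\circ T_{\omega_1}$. The skew product on $Y=\Omega^{\mathbb N}\times M$ is $F(\w,x)=(\sigma\w,T_{\omega_1}x)$, where $\sigma$ is the shift. We always assume the following.

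\begin{enumerate}
\item[(H1)] The maps are $C^{1+\alpha}$ for some $\alpha>0$, and $\int\log L\,d\mathbb P<\infty$. Here $L(\omega)\ge2$ is a measurable bound for the $C^{1+\alpha}$ norm and the Lipschitz constant of $T_\omega$.
\item[(H2)] There are $\ell\ge1$ and $D_0\ge1$ with $\PP(T^\ell_\w x\in A)\le D_0\,m(A)$ for all $x\in M$ and all Borel sets $A$.
\end{enumerate}

Let $\mathcal P$ be the space of probability measures on $Y$ with the weak topology. Let $\cI\subset\mathcal P$ be the compact convex set of $F$-invariant measures with marginal $\PP$. The ergodic components of an element of $\cI$ belong to $\cI$, since $\PP$ is ergodic. A measure $\mu$ on $M$ is stationary if $\PP\otimes\mu\in\cI$. For $Q\in\cI$, the integrated sum of the positive Lyapunov exponents is
\begin{equation}\label{chi}
\chi(Q)=\inf_n\frac1n\int\log\max_{0\le i\le d}\|\wedge^iD_xT^n_\w\|\,dQ\ \le\ d\int\log L\,d\mathbb P .
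\end{equation}

Let $(\hat Y,\hat F,\hat Q)$ be the natural extension of $(Y,F,Q)$. Its points are sequences $p=(\omega_k,x_k)_{k\in\mathbb Z}$ with $x_k=T_{\omega_k}x_{k-1}$. Let $\mathcal N$ be the $\sigma$-algebra generated by $\hat\omega=(\omega_k)_{k\in\mathbb Z}$, and let $\hat Q_{\hat\omega}$ be the conditional measures. For a countable partition $\zeta$ of $\hat Y$ with finite entropy, put $\zeta^n=\bigvee_{0\le k<n}\hat F^{-k}\zeta$ and
\[
h(Q,\zeta)=H_{\hat Q}\Big(\zeta\,\Big|\,\mathcal N\vee\bigvee_{k\ge1}\hat F^k\zeta\Big).
\]
The fibre entropy is $h(Q)=\sup_\zeta h(Q,\zeta)$. We use the following standard facts \cite{Bo,KL,Do,BB}. One has $h\le\chi$, and both $h$ and $\chi$ are the averages of their values on ergodic components. If $\xi$ is a finite partition of $M$, applied to $x_0$, then $h(Q,\xi)\to h(Q)$ as the diameter of $\xi$ goes to $0$. Finally, for ergodic $Q$ the relative Shannon--McMillan--Breiman theorem gives
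\begin{equation}\label{smb}
-\tfrac1n\log\hat Q_{\hat\omega}(\xi^n(p))\to h(Q,\xi)\qquad\text{for $\hat Q$-a.e. }p .
\end{equation}

We write $\cE_n(\w,x)=\frac1n\sum_{k<n}\delta_{F^k(\w,x)}$ and $S_n\varphi=\sum_{k<n}\varphi\circ F^k$.

\begin{definition}
The system satisfies the \emph{quenched LDP} if, for $\PP$-a.e.\ $\w$, every closed set $\mathcal C\subset\mathcal P$ and every open set $\cU\subset\mathcal P$ satisfy
\begin{align}
\limsup_{n\to\infty}\frac1n\log m\{x:\cE_n(\w,x)\in\mathcal C\}&\le-\inf_{\mathcal C\cap\cI}(\chi-h),\label{UB}\\
\liminf_{n\to\infty}\frac1n\log m\{x:\cE_n(\w,x)\in\cU\}&\ge-\inf_{\cU\cap\cI}(\chi-h).\label{LB}
\end{align}
\end{definition}

Assumptions (H1) and (H2) cannot imply \eqref{LB}: if there are two disjoint trapping regions, no orbit imitates a mixture of their stationary measures. We shall add one of the two conditions below. Let $M_2$ be $M\times M$ minus the diagonal, and let $m_2=m\otimes m$. For $z=(x,x')\in M_2$ write $|z|=\dist(x,x')$ and $z_k=(T^k_\w x,T^k_\w x')$.

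\begin{enumerate}
\item[(V)] The dimension $d$ is at least $2$, and the $T_\omega$ are volume preserving diffeomorphisms. For some $\ell$ and all $z\in M_2$, the law of $z_\ell$ has a density with respect to $m_2$ satisfying
\[
p(z,w)\le C\max(|z|,|w|)^{-d}.
\]
\item[(C)] Every $D_xT_\omega$ is a multiple of an isometry, which is automatic if $d=1$. The $T_\omega$ are onto, and the stationary measure is unique. For every closed ball $U$ there is $k$ with $\PP(T^k_\w U=M)>0$.
\end{enumerate}

Condition (V) implies (H2), as one sees by taking $x'$ far from $x$. If the maps are uniformly bi-Lipschitz, then $|z_\ell|$ is comparable to $|z|$, and (V) says that the position and the rescaled separation have a bounded joint density.

\begin{example}[General maps with noise]
Let $f$ be any $C^{1+\alpha}$ map of $\mathbb T^d$ and $T_\omega=f+\omega$, where $\omega$ has a bounded density. Then (H1) and (H2) hold. They also hold for the time-one maps of a stochastic differential equation on $M$ with smooth coefficients satisfying the parabolic H\"ormander condition, by H\"ormander's theorem and the moment bounds in \cite{Ku}.
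\end{example}

\begin{example}[Circle maps]\label{circle}
In the first of these examples take $d=1$. Suppose that $|\deg f|\ge2$, that $f$ is not constant on any interval, and that the density is positive, for instance a Gaussian of arbitrarily small variance. Then (C) holds. Indeed, positivity gives uniqueness of the stationary measure. For a lift of $f$, the average over $x$ of $f(x+s)-f(x)$ is $s\deg f$. So with positive probability the noise moves an interval to a position where $f$ multiplies its length by at least $3/2$, and finitely many such steps cover the circle.
\end{example}

\begin{example}[Perturbations of a volume preserving diffeomorphism]
Let $d\ge2$. Choose smooth divergence-free vector fields $X_1,\dots,X_N$ such that the vectors $(X_i(x),X_i(x'))$ span $T_xM\times T_{x'}M$ for all $x\ne x'$, and the vectors $(X_i(x),\nabla_vX_i)$ span $T_xM\times T_xM$ for all unit $v\in T_xM$. Such fields exist by compactness. Indeed, a divergence-free field supported near a point can have any value and any traceless derivative there, and the second condition implies the first near the diagonal.

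Let $g_\omega$ be the composition of their flows for the times $\omega=(\omega^1,\dots,\omega^N)$, where $\omega$ has a bounded density on a small cube around $0$. Near the diagonal write $x'=\exp_x(tv)$ with $|v|=1$, and consider
\begin{equation}\label{blow}
\omega\mapsto\big(g_\omega x,\ t^{-1}\exp_{g_\omega x}^{-1}(g_\omega x')\big),
\end{equation}
extended to $t=0$ by $(g_\omega x,D_xg_\omega v)$. Away from the diagonal consider $\omega\mapsto(g_\omega x,g_\omega x')$. These maps form a compact family of submersions, so their laws have uniformly bounded densities. Hence $T_\omega=g_\omega\circ f$ satisfies (V), with $\ell=1$, for every volume preserving $C^{1+\alpha}$ diffeomorphism $f$.
\end{example}

For analytic families much less noise is needed.

\begin{proposition}\label{analytic}
Let $(T_\omega)_{\omega\in\mathbb R^N}$ be a real-analytic family of volume preserving diffeomorphisms of $\mathbb T^d$, $d\ge2$, and let $\mathbb P$ have a bounded density on a cube. Suppose that there is $k$ such that, for every $z\in M_2$ and every tangent vector $v\neq0$, the maps
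\[
(\omega_1,\dots,\omega_k)\mapsto z_k\in M_2,\qquad(\omega_1,\dots,\omega_k)\mapsto DT^k_\w v\in TM
\]
have rank $2d$ somewhere in $\mathbb R^{kN}$. Suppose the same for the family $(T_\omega^{-1})$. Then (V) holds.
\end{proposition}

\begin{proof}
Rescale near the diagonal as in \eqref{blow}. We obtain a compact family of analytic maps, and Lebesgue measure on their range is comparable to $m_\star=|w|^{-d}m_2$. For each map, the sum $J$ of the squares of the maximal minors is not identically zero, so at every point some derivative of $J$ does not vanish. By compactness and van der Corput's sublevel set estimate \cite{CCW}, $\PP(J\le s)\le Cs^\beta$ uniformly, for some $\beta>0$. By the inverse function theorem, $\{J>s\}$ is covered by $O(s^{-C})$ balls, on each of which Lebesgue measure has an image of density $O(s^{-C})$. Thus $\PP(z_k\in A)\le C(s^\beta+s^{-C}m_\star(A))$. Optimizing in $s$ gives a positive power of $m_\star(A)$. So the densities of $z_k$ are bounded in $L^a(m_\star)$ for some $a>1$.

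Let $KG(z)=\E G(z_k)$, and let $a'$ be the conjugate exponent. We have shown that $K$ maps $L^{a'}(m_\star)$ to bounded functions. The maps preserve $m_2$ and are uniformly bi-Lipschitz, so $K$ is bounded on $L^1(m_\star)$, and its adjoint is comparable to the corresponding operator for the inverse maps. After decreasing $a$, duality therefore gives $K:L^1\to L^a$. By the Riesz--Thorin theorem, $K:L^b\to L^c$ whenever $b\le a'$ and $1-1/c=a(1-1/b)$. Hence some power of $K$ maps $L^1$ into $L^{a'}$, and the next one maps it to bounded functions. This means that $p(z,w)\le C|w|^{-d}$ for some $\ell$, which is (V).
\end{proof}

\begin{example}[The standard map]
Let $f(x,y)=(x+y+\kappa\sin2\pi x,\ y+\kappa\sin2\pi x)$ on $\mathbb T^2$, with $\kappa\neq0$. Let $T_\omega=f+\omega$, where $\omega$ has a bounded density on a square of any size. We check the hypothesis of Proposition \ref{analytic} with $k=4$.

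The positions $(x_j,y_j)_{j\ge1}$ of the first point can be used as coordinates for the noise. The separation of the two points at time $j\geq1$ is $(u_j,u_j-u_{j-1})$, where
\[
u_{j+1}-2u_j+u_{j-1}=2\kappa\sin(\pi u_j)\cos(2\pi x_j+\pi u_j).
\]
The numbers $u_1$ and $u_2$ are not both $0$ modulo $1$, and if $u_j\ne0$ then $u_{j+1}$ is a non-constant function of $x_j$. So for generic $x_1,x_2,x_3$ we have $u_2,u_3\neq0$, and the triangular map $(x_2,x_3,x_4,y_4)\mapsto(u_3,u_4,x_4,y_4)$ has rank $4$. For tangent vectors the right side of the recursion is $2\pi\kappa u_j\cos2\pi x_j$, and the argument is unchanged. The recursion is symmetric in time, so the argument also covers the inverse maps. Hence (V) holds.
\end{example}

\section{Relative entropy and the upper bound}\label{upper}

Let $R=\PP\otimes m$. For $Q\in\cI$ and $n\ge0$, let $H_n(Q)$ be the relative entropy of $Q$ with respect to $R$ on the $\sigma$-algebra generated by $(x,\omega_1,\dots,\omega_n)$. It equals $H_0(Q)+\mathrm{Inf}_Q(x;\omega_1,\dots,\omega_n)$. By the Donsker--Varadhan formula \cite{DZ},
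\begin{equation}\label{DV}
H_n(Q)=\sup_g\big(Q(g)-\log R(e^g)\big),
\end{equation}
where $g$ ranges over the bounded continuous functions of these variables.

Suppose that $G\ge0$ depends only on $(x,\omega_1,\dots,\omega_n)$ and that $G'\ge0$. Integrating first over $\omega_{n+1},\dots,\omega_{n+\ell}$ and using (H2), we get
\begin{equation}\label{dec}
R(G\cdot G'\circ F^{n+\ell})\le D_0\,R(G)\,R(G').
\end{equation}

\begin{lemma}\label{lemI}
The limit $I(Q)=\lim_nH_n(Q)/n\in[0,\infty]$ exists, and
\begin{equation}\label{sup}
I(Q)=\sup_{n\ge0}\frac{H_n(Q)-\log D_0}{n+\ell}.
\end{equation}
The function $I$ is affine and lower semicontinuous on $\cI$.
\end{lemma}

\begin{proof}
Apply \eqref{DV} to $g+g'\circ F^{n+\ell}$. By \eqref{dec} and invariance, $H_{n+\ell+n'}\ge H_n+H_{n'}-\log D_0$. Thus $H_n-\log D_0$ is a superadditive function of $n+\ell$, and Fekete's lemma gives the limit and \eqref{sup}. Each $H_n$ is lower semicontinuous by \eqref{DV}, hence so is $I$. Each $H_n$ is convex, and concave up to an error $\log 2$, so $I$ is affine.
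\end{proof}

The next proof is the Borel--Cantelli argument of \cite{ANV}. We apply it to empirical measures which record the noise as well as the position, and this is what makes it sharp.

\begin{proposition}\label{propU}
For $\PP$-a.e.\ $\w$ and every closed $\mathcal C\subset\mathcal P$,
\[
\limsup_{n\to\infty}\frac1n\log m\{x:\cE_n(\w,x)\in\mathcal C\}\le-\inf_{\mathcal C\cap\cI}I .
\]
\end{proposition}

\begin{proof}
Let $Q\in\cI$ and $c<I(Q)$. By \eqref{DV} and \eqref{sup} there are $N$ and a bounded continuous function $g$ of $(x,\omega_1,\dots,\omega_N)$ with $R(e^g)=1/D_0$ and $Q(g)>cb$, where $b=N+\ell$. Split $S_ng$ according to the residue of the time modulo $b$. For each residue, \eqref{dec} allows us to remove the terms one at a time, starting from the last, until one remains. H\"older's inequality then gives $R(e^{S_ng/b})\le e^{\|g\|_\infty}$. So the neighbourhood $\cU=\{Q':Q'(g)>cb\}$ of $Q$ satisfies
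\begin{equation}\label{ann}
R(\cE_n\in\cU)=O(e^{-cn}).
\end{equation}

Fix a countable base of $\mathcal P$. By Markov's inequality and the Borel--Cantelli lemma, a.e.\ $\w$ has the following property: for every base set $\cU$ and rational $c$ satisfying \eqref{ann}, $m\{\cE_n(\w,\cdot)\in\cU\}\le n^2e^{-cn}$ for large $n$. We may also assume that $\frac1n\sum_{k<n}\delta_{\sigma^k\w}\to\PP$. Then every sequence $\cE_{n_j}(\w,y_j)$ with $n_j\to\infty$ is tight, and its limit points lie in $\cI$.

Given a rational $c<\inf_{\mathcal C\cap\cI}I$, cover the compact set $\mathcal C\cap\cI$ by finitely many base sets satisfying \eqref{ann}. For large $n$, every $\cE_n(\w,x)$ which lies in $\mathcal C$ lies in one of them. The result follows.
\end{proof}

\begin{remark}\label{window}
The same proof applies to $\cE_{n-t_n}(\sigma^{t_n}\w,\cdot)$, at speed $n-t_n$, for any deterministic sequence with $t_n/n\to a<1$.
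\end{remark}

\section{Volume estimates}\label{volume}

In this section $Q\in\cI$ is ergodic. We write $\chi=\chi(Q)$ and $h=h(Q)$, and we let $u=u(Q)$ be the number of positive exponents, counted with multiplicity.

A \emph{test vector} is a bounded Lipschitz map $\psi$ from $Y$ to a Euclidean space which depends only on $(x,\omega_1,\dots,\omega_j)$, for some $j\ge1$. The integrals of test vectors generate the topology of $\mathcal P$. We fix one, and for $Q'\in\cI$ we define the set of typical points
\[
\cT_n(Q',\gamma)=\Big\{x\in M:\Big|\sum_{k=0}^{n-j}\psi(F^k(\w,x))-nQ'(\psi)\Big|\le\gamma n\Big\}.
\]
It depends only on $\omega_1,\dots,\omega_n$. So does the Bowen ball of centre $x$ and radius $s$, which is the set of $y$ with $\dist(T^k_\w y,T^k_\w x)\le s$ for $0\le k\le n$.

\begin{proposition}\label{propS}
For every $\gamma\in(0,1)$ there is $\eps>0$ with the following property. For $\PP$-a.e.\ $\w$ and all large $n$, there is a finite union $\cS\subset\cT_n(Q,\gamma)$ of Bowen balls of radius $e^{-\eps n}$ such that
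\begin{equation}\label{mass}
m(\cS)\ge e^{-n(\chi-h+4\gamma)},
\end{equation}
and such that all open balls $B,B'\subset M$, of radii $s,s'$, satisfy
\begin{equation}\label{spread}
m\big(\cS\cap B\cap(T^n_\w)^{-1}B'\big)\le e^{2\gamma n}s^{d-u}(s')^{u}\,m(\cS).
\end{equation}
\end{proposition}

Estimate \eqref{mass} is the lower bound at $Q$. Estimate \eqref{spread} says that $\cS$ is spread over $d-u$ dimensions at time $0$ and over $u$ dimensions at time $n$. It will be used to join orbit segments. We begin with a single Bowen ball.

\begin{lemma}\label{lemB}
For every $\gamma\in(0,1)$ there are $\eps>0$ and a measurable $r:\hat Y\to(0,1]$, with $r\circ\hat F\ge r/e$, such that the following holds. Let $B_n(p)$ be the Bowen ball of centre $x_0$ and radius $e^{-\eps n}$, and let
\[
W_n(p)=\{y:\dist(T^k_\w y,x_k)\le r(\hat F^kp)\text{ for }0\le k\le n\}.
\]
For $\hat Q$-a.e.\ $p$ and all large $n$:
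\begin{enumerate}
\item[(a)] $B_n(p)\subset W_n(p)$ and $m(B_n(p))\ge e^{-n(\chi+\gamma)}$.
\item[(b)] $m(W_n(p)\cap B\cap(T^n_\w)^{-1}B')\le e^{-n(\chi-\gamma)}s^{d-u}(s')^u$ for all closed balls $B,B'$ of radii $s,s'$. In particular $m(W_n(p))\le e^{-n(\chi-\gamma)}$.
\item[(c)] If $u=d$ and $t\ge(1+\gamma)n$, then $(T^t_\w)_*(m|_{B_n(p)})\ge e^{-t(\chi+\gamma)}m$ on the ball of centre $x_t$ and radius $r(\hat F^tp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Charts.} Let $A(p)=D_{x_0}T_{\omega_1}$, and let $\lambda\in(0,1]$ be a lower bound for the positive exponents. We use the Oseledets theorem for possibly singular matrices over an invertible base \cite{FLQ,DF}. It gives a measurable splitting $T_{x_0}M=E^u(p)\oplus E^{cs}(p)$ corresponding to the positive and the non-positive exponents, with $AE^u=E^u\circ\hat F$ and $AE^{cs}\subset E^{cs}\circ\hat F$. For every $\eps'>0$ and $k\ge0$,
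\[
\|A^k|_{E^{cs}}\|\le C(p)e^{\eps'k},\qquad\|(A^k|_{E^u})^{-1}\|\le C(p)e^{-(\lambda-\eps')k}.
\]
The function $C(p)$ and the norms of the two projections are tempered, that is, subexponential along almost every orbit.

Put $\eps=\lambda\gamma/(10d)$, and define $|v|_p=\max(|v^u|_p,|v^{cs}|_p)$, where
\[
|v^u|_p=\sum_{k\ge0}e^{(\lambda-\eps)k}|A^{-k}v^u|,\qquad|v^{cs}|_p=\sum_{k\ge0}e^{-\eps k}|A^kv^{cs}|.
\]
Then $|v|/2\le|v|_p\le K(p)|v|$ with $K\ge1$ tempered. In these norms $A$ expands $E^u$ by at least $e^{\lambda-\eps}$, and has norm at most $e^\eps$ on $E^{cs}$. Choose $\delta>0$ with
\[
e^\eps+\delta\le e^{2\eps},\qquad e^{\lambda/2}+\delta\le e^{\lambda-\eps},\qquad e^{-\eps}\le(1\pm\delta)^d\le e^{\eps}.
\]
Let $f_p=\exp_{x_1}^{-1}\circ T_{\omega_1}\circ\exp_{x_0}$. By (H1), $L(\omega_1)$ is tempered. So there is a tempered function $\rho$, smaller than $1$ and than half the injectivity radius, such that $f_p$ is defined on $\{|v|_p\le\rho(p)\}$ and satisfies $\|Df_p-A(p)\|\le\delta$ there, in the new norms. Increasing $K$ and decreasing $\rho$, we may assume that both change by a factor at most $e^\eps$ under $\hat F$. We put $r=\rho/K$.

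We use the index $k$ for objects at $\hat F^kp$, and write $f_k=A_k+g_k$. Let $\mathcal B$ be the set of $v_0$ whose orbit $v_{k+1}=f_k(v_k)$ satisfies $|v_k|_k\le\rho_k$ for $0\le k\le n$. Then $W_n(p)\subset\exp_{x_0}\mathcal B$. We study the map
\[
\Phi:\mathcal B\to E^{cs}_0\times E^u_n,\qquad\Phi(v_0)=(v_0^{cs},v_n^u).
\]

\emph{Injectivity and Jacobian.} Let $w$ be a tangent vector, or the difference of two points, in the $k$-th chart, and let $w'$ be its image. If $|w^{cs}|_k\le|w^u|_k$, then
\[
|w'^u|_{k+1}\ge e^{\lambda/2}|w^u|_k,\qquad|w'^{cs}|_{k+1}\le e^{2\eps}|w^u|_k .
\]
So this cone is preserved and expanded, and $\Phi$ is injective. Also, the derivative along an orbit in $\mathcal B$ sends $E^u_0$ to the graph of a map $\Gamma_k:E^u_k\to E^{cs}_k$ of norm at most $1$. The Jacobian of $\Phi$ is the product of the determinants of the maps $w\mapsto(Df_k(w+\Gamma_kw))^u$ from $E^u_k$ to $E^u_{k+1}$. Each of them is within $\delta$ of $A_k|_{E^u_k}$, whose inverse is a contraction, so the ratio of the two determinants lies in $[e^{-\eps},e^\eps]$. Since $|\det A^n|_{E^u}|=e^{n\chi+o(n)}$, we get
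\[
e^{n(\chi-2\eps)}\le|\det D\Phi|\le e^{n(\chi+2\eps)}\quad\text{on $\mathcal B$, for large $n$.}
\]
The image under $\Phi$ of the set in (b) lies in a product of two sets of diameters at most $CK_0s$ and $CK_ns'$. A change of variables proves (b).

\emph{The image of $\Phi$.} Let $\beta\in[2\eps,\lambda/2]$ and $\theta>0$ satisfy $\theta e^{\beta k}\le\rho_k$ for $0\le k\le n$. Let $a\in E^{cs}_0$ and $b\in E^u_n$ satisfy $|a|_0\le\theta$ and $|b|_n\le\theta e^{\beta n}$. On the compact convex set of sequences $(v_k)_{0\le k\le n}$ with $|v_k|_k\le\theta e^{\beta k}$, consider the map $v\mapsto\tilde v$ given by
\[
\tilde v^{cs}_0=a,\quad\tilde v^{cs}_{k+1}=A_kv_k^{cs}+g_k^{cs}(v_k),\qquad\tilde v^u_n=b,\quad\tilde v^u_k=(A_k|_{E^u_k})^{-1}\big(v^u_{k+1}-g^u_k(v_k)\big).
\]
By the choice of $\delta$ it preserves this set. Brouwer's theorem gives a fixed point, which is an orbit with $\Phi(v_0)=(a,b)$.

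Take $\beta=2\eps$ and $\theta=e^{-4\eps n}$. For large $n$ these orbits start in $B_n(p)$. So the image of $B_n(p)$ under $\Phi$ has volume at least $e^{-4d\eps n+o(n)}$, and the Jacobian bound gives the estimate in (a). The inclusion in (a) holds because $r$ is tempered.

For (c), replace $n$ by $t$ in the construction, and take $\beta=\lambda/2$ and $\theta=\rho_te^{-\lambda t/2}$. Every $b$ with $|b|_t\le\rho_t$ is then the endpoint of an orbit with $|v_k|\le2e^{-\lambda\gamma n/2}\le e^{-\eps n}$ for $k\le n$. The Jacobian bound at time $t$ gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propS}]
Cover $M$ by finitely many small balls $B(c_i,s_i)$, so that the partition $\xi$ they generate has $h(Q,\xi)>h-\gamma$. By Fubini's theorem we can choose the radii so that the logarithm of $\Delta(x)=\min_i|\dist(x,c_i)-s_i|$ is $Q$-integrable. Then $\Delta(x_k)=e^{o(k)}$ almost surely. Hence, for a.e.\ $p$ and all $n$ larger than some measurable $n_0(p)$, the following hold:
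\begin{itemize}
\item the conclusions of Lemma \ref{lemB};
\item all points of $B_n(p)$ have the same $\xi$-itinerary up to time $n$;
\item $B_n(p)\subset\cT_n(Q,\gamma)$, by Birkhoff's theorem;
\item $\hat Q_{\hat\omega}(\xi^n(p))\le e^{-n(h-2\gamma)}$, by \eqref{smb}.
\end{itemize}
Let $G_n=\{n_0<n\}$. For a.e.\ $\hat\omega$ we have $\hat Q_{\hat\omega}(G_n)\to1$. Choosing one point for each itinerary, we find that
\begin{equation}\label{count}
\begin{gathered}
\text{every measurable $G\subset G_n$ contains at least $\hat Q_{\hat\omega}(G)\,e^{n(h-2\gamma)}$ points $p$}\\
\text{over $\hat\omega$ whose balls $B_n(p)$ are pairwise disjoint.}
\end{gathered}
\end{equation}
Let $\cS$ be the union of these balls for $G=G_n$. Then \eqref{mass} follows from (a). By (a) and (b), inequality \eqref{spread} holds for each ball in place of $\cS$, and we sum over the balls.
\end{proof}

\section{An entropy formula for all invariant measures}\label{formula}

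Only (H1) and (H2) are assumed in this section.

\begin{theorem}[Entropy formula]\label{thmE}
For every $Q\in\cI$ one has $\chi(Q)-h(Q)=I(Q)$.
\end{theorem}

In particular $H_0(Q)$ is finite, by \eqref{sup}, so $I(Q)$ is the mutual information rate of the introduction.

\begin{theorem}[Quenched pressure]\label{thmP}
For $\PP$-a.e.\ $\w$ the following hold. The upper bound \eqref{UB} is valid for all closed sets. The lower bound \eqref{LB} is valid for all open sets, with the infimum restricted to ergodic measures. For every bounded continuous $\varphi:Y\to\mathbb R$,
\[
\lim_{n\to\infty}\frac1n\log\int e^{S_n\varphi(\w,x)}dm(x)=\max_{Q\in\cI}\big(Q(\varphi)+h(Q)-\chi(Q)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmE}]
Suppose first that $Q$ is ergodic. Comparing \eqref{mass} with Proposition \ref{propU}, we get $\inf_{\mathcal C\cap\cI}I\le\chi-h$ for every closed neighbourhood $\mathcal C$ of $Q$. By lower semicontinuity, $I(Q)\le\chi-h$.

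For the converse, fix $\gamma$ and take $r$ from Lemma \ref{lemB}. Choose $r_0>0$ such that $A=\{r\ge r_0\}$ has $\hat Q(A)>1-\gamma$, and let $\tau$ be the first return time to $A$. Following \cite{Ma}, put
\[
j(p)=\Big\lceil\tau(p)+\log\frac1{r_0}+\sum_{k=1}^{\tau(p)}\log L(\omega_k)\Big\rceil\quad\text{for }p\in A,\qquad j(p)=0\quad\text{otherwise.}
\]
By Kac's formula $j$ is integrable. Let $\xi_j$ be a partition of $M$ into at most $Ce^{dj}$ sets of diameter at most $e^{-j}$. Let $\zeta$ be the partition of $\hat Y$ according to the value of $j(p)$ and the element of $\xi_{j(p)}$ containing $x_0$. It has finite entropy, because $j$ is integrable.

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\omega_1,\dots,\omega_n$. Suppose that $p\in A$, and that $p'\in\zeta^{n+1}(p)$ has the same $\omega_1,\dots,\omega_n$ as $p$. Given $0\le k\le n$, let $i\le k$ be the last visit of $p$ to $A$. The definition of $j$ gives
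\[
\dist(x_k,x_k')\le r_0e^{-\tau(\hat F^ip)}\le r(\hat F^kp).
\]
So $x_0'\in W_n(p)$. Thus, for a.e.\ $p\in A$, the conditional law $\nu_p$ of $x_0$ given $\mathcal F_n\vee\zeta^{n+1}$ is carried by $W_n(p)$. Its relative entropy $H(\nu_p|m)$ is therefore at least $-\log m(W_n(p))$. Relative entropy is non-negative, so Lemma \ref{lemB}(b) gives, for large $n$,
\[
\int H(\nu_p|m)\,d\hat Q\ge(1-\gamma)\,n\,(\chi-\gamma).
\]
On the other hand, $\nu_p$ is at most the conditional law of $x_0$ given $\mathcal F_n$, divided by $\hat Q(\zeta^{n+1}(p)|\mathcal F_n)$. Hence
\[
\int H(\nu_p|m)\,d\hat Q\le H_n(Q)+H_{\hat Q}(\zeta^{n+1}|\mathcal F_n).
\]
By the chain rule and stationarity, for every $i$,
\[
\limsup_n\frac1nH_{\hat Q}(\zeta^{n+1}|\mathcal F_n)\le H_{\hat Q}\Big(\zeta\,\Big|\,\bigvee_{k=1}^i\hat F^k\zeta,\ \omega_{-i},\dots,\omega_i\Big).
\]
The right side decreases to $h(Q,\zeta)\le h$ as $i\to\infty$. So $(1-\gamma)(\chi-\gamma)\le I(Q)+h$, and we let $\gamma\to0$.

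Now let $Q$ be arbitrary. By Jensen's inequality and the ergodic case, $I$ is bounded on $\cI$. A bounded semicontinuous affine function on a compact convex set satisfies the barycentric formula \cite{Al}. So $I$, like $\chi$ and $h$, is the average of its values on ergodic components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
The upper bound is Proposition \ref{propU} combined with Theorem \ref{thmE}. For the lower bound, choose in each set of a countable base a sequence of ergodic measures approaching the infimum, and apply \eqref{mass} to these countably many measures.

To bound the pressure from above, cut the range of $\varphi$ into finitely many short closed intervals and apply \eqref{UB} to their preimages under $Q\mapsto Q(\varphi)$. The maximum in the statement exists by Lemma \ref{lemI}. By ergodic decomposition it is attained at an ergodic measure, and the lower bound at this measure completes the proof.
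\end{proof}

\begin{corollary}\label{corE}
\begin{enumerate}
\item A measure $Q\in\cI$ satisfies $h(Q)=\chi(Q)$ if and only if $Q=\PP\otimes\mu$ with $\mu$ stationary.
\item The fibre entropy is upper semicontinuous on $\cI$. In particular every bounded continuous potential has an equilibrium state.
\item If $Q_j\to Q$ in $\cI$ and $h(Q_j)\to h(Q)$, then $\chi(Q_j)\to\chi(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{sup}, $I(Q)=0$ if and only if $H_n(Q)\le\log D_0$ for all $n$. This holds for $\PP\otimes\mu$, since $\mu\le D_0m$. Conversely, if it holds, the densities $g_n(x,\omega_1,\dots,\omega_n)$ of $Q$ form a uniformly integrable martingale, so $g_nR\to Q$ in total variation. Then $F^n_*(g_nR)\to Q$ as well, and each $F^n_*(g_nR)$ is a product of $\PP$ with a measure on $M$.

(2) and (3) The integrands in \eqref{chi} are continuous, and are dominated by an integrable function of the noise. So the integrals are continuous on $\cI$, and $\chi$ is upper semicontinuous. Both claims now follow from $h=\chi-I$ and Lemma \ref{lemI}.
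\end{proof}

For deterministic maps, (2) holds in class $C^\infty$ \cite{Ne} and fails in class $C^r$ \cite{Mi}. Statement (3) is a counterpart of the entropic continuity of exponents proved in \cite{BCS} for $C^\infty$ surface diffeomorphisms; see \cite{BLT} for higher dimensions.

\section{Quenched LDP for volume preserving systems}\label{conservative}

\begin{theorem}\label{thmV}
Under (H1) and (V), the quenched LDP holds.
\end{theorem}

We start with a reduction which uses only (H1) and (H2).

\begin{lemma}\label{reduce}
Suppose that for every test vector and every finite convex combination $Q=\sum a_iQ_i$ of ergodic elements of $\cI$ there is $C$ such that, for every small $\gamma>0$, almost surely
\begin{equation}\label{goal}
\liminf_n\frac1n\log m(\cT_n(Q,C\gamma))\ge-I(Q)-C\gamma .
\end{equation}
Then the quenched LDP holds.
\end{lemma}

\begin{proof}
For any $Q\in\cI$, the vector $(Q(\psi),I(Q))$ is an average of the corresponding vectors of ergodic measures. It lies in a finite-dimensional space, so it is a finite convex combination of them. Hence \eqref{goal} holds for all $Q\in\cI$. We conclude with a countable base, as in Theorem \ref{thmP}.
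\end{proof}

Assume (V) from now on, and let $PG(z)=\E G(z_1)$. This Markov operator preserves $m_2$. For $0<q<d$ put $V_q(z)=|z|^{-q}\ge1$ and $\|G\|_q=\sup|G|/V_q$. Estimates of the following type are known for small $q$ under various non-degeneracy conditions \cite{BS,DKK,BCG}. We need them up to $q=d-1$.

\begin{proposition}\label{propG}
For $0<q<d$ there are $C,c>0$ such that $\|P^kG-m_2(G)\|_q\le Ce^{-ck}\|G\|_q$ for all $k\ge\ell$.
\end{proposition}

\begin{proof}
\emph{Step 1: a uniform bound.} Since $m_2$ is invariant, the law of $z_k$ is at most $C|z|^{-d}m_2$ for all $k\ge\ell$. Hence
\begin{equation}\label{tail}
\PP(|z_k|<t|z|)\le Ct^d,\qquad P^kV_q\le CV_q\qquad(k\ge\ell,\ t>0).
\end{equation}

\emph{Step 2: repulsion from the diagonal.} Consider the Markov chain $v_k=DT^k_\w v$ on non-zero tangent vectors. Take $z=(x,\exp_xsv)$, rescale as in \eqref{blow}, and let $s\to0$. We find that for $k\ge\ell$ the law of $v_k$ is absolutely continuous on $TM$, and that $\PP(|v_k|<t|v|)\le Ct^d$.

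This chain has no stationary probability. Otherwise it would have an ergodic one. Its images under the dilations $v\mapsto sv$, $s>0$, would be distinct ergodic stationary measures. They would form an uncountable family of mutually singular absolutely continuous probabilities, which is impossible.

Consider the averages of the laws of $v_\ell,\dots,v_{\ell+N-1}$, with starting points that may depend on $N$. By the Feller property, any vague limit as $N\to\infty$ is a finite subinvariant measure. It is thus stationary, and so it is zero. Together with the tail bound, this gives
\[
\sup_{|v|=1}\frac1N\sum_{k=\ell}^{\ell+N-1}\E|v_k|^{-q}\to0 .
\]
By the Markov property and the tail bound, $\E|v_{k'}|^{-q}\le C\,\E|v_k|^{-q}$ for $k'\ge k+\ell$. So there is $k_0\ge\ell$ with $\E|v_{k_0}|^{-q}\le1/4$ for all unit $v$. The variables $(|z_{k_0}|/|z|)^{-q}$ are uniformly integrable by \eqref{tail}. By compactness of the unit tangent bundle, $P^{k_0}V_q\le V_q/2$ near the diagonal. Hence $P^{k_0}V_q\le V_q/2+C$ everywhere, and
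\begin{equation}\label{drift}
P^{jk_0}V_q\le2^{-j}V_q+C\qquad(j\ge1).
\end{equation}

\emph{Step 3: mixing.} We have $|P^\ell G(z)|\le C|z|^{-d}\|G\|_{L^1(m_2)}$. Approximating $G$ by continuous functions, we see that $P^\ell G$ is continuous on $M_2$ for every bounded $G$. Also, $P^\ell$ sends weak-$*$ convergent sequences of $L^\infty$ to sequences which converge pointwise and boundedly.

Let $\vartheta$ be the limit of the non-increasing sequence $\sup\{\|P^kG\|_{L^2}:|G|\le1,\ m_2(G)=0\}$. Choose such functions $G_k$ with $\|P^{k+2\ell}G_k\|_{L^2}\to\vartheta$. Along a subsequence, $P^{k+\ell}G_k$ converges in $L^2$ to some $G$, and $\|G\|_{L^2}\le\vartheta=\|P^\ell G\|_{L^2}$. This is the equality case of Jensen's inequality, so $G(z_\ell)=P^\ell G(z)$ almost surely. For each $t$, the continuous function $P^\ell\mathbf 1_{\{G>t\}}$ therefore takes only the values $0$ and $1$. It is constant, because $M_2$ is connected when $d\ge2$. So $m_2(G>t)\in\{0,1\}$ for all $t$. Hence $G=0$ and $\vartheta=0$.

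\emph{Step 4: conclusion.} Since $V_q$ is integrable, Step 3 and truncation show that $\|P^kG-m_2(G)\|_{L^1}\to0$ uniformly over $|G|\le V_q$. Applying $P^\ell$ once more, we get uniform convergence on each set $\{|z|\ge s\}$. On $\{|z|<s\}$, inequality \eqref{drift} gives $|P^{jk_0}G-m_2(G)|\le(2^{-j}+Cs^q)V_q$. So $G\mapsto P^{jk_0}G-m_2(G)$ has norm at most $1/2$ for some $j$. Iteration and \eqref{tail} finish the proof.
\end{proof}

Taking $G$ to be a function of $x$ alone, we see that $m$ is the only stationary measure. The next lemma shows that forcing a point into a set which satisfies \eqref{spread} costs little in the norm $\|\cdot\|_u$.

\begin{lemma}\label{lemK}
Let $1\le q\le d-1$ and $K,N\ge1$. Let $g$ be a volume preserving diffeomorphism and let $\eta,\eta'$ be probability densities on $M$. Suppose that $\eta\le e^{C_0N}$, and that $\int_{B\cap g^{-1}B'}\eta\,dm\le Ks^{d-q}(s')^q$ for all balls $B,B'$ of radii $s,s'$. Then, writing $w=(y,y')$,
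\[
\int p(z,w)\,\eta(y)\eta'(y')\,V_q(gy,gy')\,dm_2(w)\le CNK\,V_q(z),
\]
where $C$ depends only on $C_0$ and on the system.
\end{lemma}

\begin{proof}
Fix $y'$. For dyadic $s,s'\le1$, let $a(s,s')$ be the $\eta$-mass of the set of $y$ with $s/2<\dist(y,y')\le s$ and $s'/2<\dist(gy,gy')\le s'$. Since $g$ preserves volume, this set has volume at most $C\min(s,s')^d$. Using both hypotheses and $1\le q\le d-1$, we get
\[
a(s,s')\le s^{d-q}(s')^q\min\big(K,\ Ce^{C_0N}s/s',\ Ce^{C_0N}s'/s\big).
\]
Hence $\sum_{s'}a(s,s')(s')^{-q}\le CNKs^{d-q}$. By (V), the integral over $y$ is at most
\[
CNK\sum_s\max(|z|,s)^{-d}s^{d-q}\le CNK|z|^{-q}.
\]
It remains to integrate against $\eta'(y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
We prove \eqref{goal} for $Q=\sum a_iQ_i$. The exponents of each $Q_i$ add up to zero, so $q(Q_i)=\max(u(Q_i),1)$ lies in $\{1,\dots,d-1\}$. Order the $Q_i$ so that $q(Q_i)$ is non-increasing. Let $c$ be the smallest of the rates in Proposition \ref{propG} for $q=1,\dots,d-1$. Note that it does not depend on $\gamma$.

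\emph{Blocks.} For large $n$ put
\[
N=\lfloor\sqrt n\rfloor,\qquad k=\lceil5\gamma N/c\rceil,\qquad b=k+\ell+N,\qquad J=\lfloor n/b\rfloor .
\]
Cut the time interval $[0,Jb)$ into $J$ blocks of length $b$. Assign $Q_1$ to the first $a_1J+O(1)$ blocks, $Q_2$ to the next $a_2J+O(1)$, and so on. Let $Q^j$ be the measure assigned to block $j$, and let $q_j=q(Q^j)$. The first $k+\ell$ steps of block $j$ are left free. Its last $N$ steps start at time $t_j=jb-N$.

Call block $j$ good if, for the noise of these last $N$ steps, there is a set $\cS_j\subset\cT_N(Q^j,\gamma)$ as in Proposition \ref{propS}. The conditions on $\cS_j$ are Borel conditions on this noise and on the centres of the Bowen balls. By the Jankov--von Neumann theorem \cite{Ke}, we can choose $\cS_j$ as a measurable function of this noise alone. Put $\eta_j=\mathbf 1_{\cS_j}/m(\cS_j)$ if the block is good, and $\eta_j=1$ otherwise. By \eqref{mass} and Theorem \ref{thmE},
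\begin{equation}\label{size}
\eta_j\le e^{N(I(Q^j)+4\gamma)} .
\end{equation}
The blocks are independent, and each is good with probability tending to $1$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely at most $\gamma J$ blocks are bad for all large $n$.

Define
\[
Z_n(\w)=\int\prod_{j=1}^J\eta_j(T^{t_j}_\w x)\,dm(x).
\]
The free steps and the bad blocks take up a proportion at most $C\gamma$ of the time. So the integrand vanishes outside $\cT_n(Q,C\gamma)$. By \eqref{size} it is at most $e^{n(I(Q)+5\gamma)}$. It is therefore enough to prove that $Z_n\to1$ almost surely.

\emph{Moments.} We compute $\E Z_n^2$ and $\E Z_n$ together. For the former let $\eta_j'=\eta_j$ for all $j$, and for the latter let $\eta'_j=1$. Define measures $\nu_j$ on $M_2$ by
\[
\nu_j(G)=\E\int\prod_{i\le j}\eta_i(T^{t_i}_\w x)\,\eta_i'(T^{t_i}_\w x')\ G(z_{jb})\,dm_2(z),\qquad z=(x,x').
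\]
Then $\nu_0=m_2$, and $\nu_J(1)$ is the required moment. By independence, $\nu_j(G)=\nu_{j-1}(P^k\mathcal K_jG)$, where
\[
\mathcal K_jG(z)=\E\int p(z,w)\,\eta_j(y)\eta_j'(y')\,G(gy,gy')\,dm_2(w),\qquad g=T^N_{\sigma^{t_j}\w}.
\]
Since $m_2$ is invariant and $\eta_j,\eta_j'$ are probability densities, $m_2(\mathcal K_j1)=1$.

We claim that $\mathcal K_j$ has norm at most $\kappa=CNe^{2\gamma N}$ for $\|\cdot\|_{q_j}$. The bad noise contributes at most $P^{\ell+N}V_{q_j}\le CV_{q_j}$ to $\mathcal K_jV_{q_j}$. For good noise with $u(Q^j)\ge1$, Lemma \ref{lemK} applies by \eqref{spread} and \eqref{size}. If $u(Q^j)=0$, then \eqref{spread} gives $\eta_j\le Ce^{2\gamma N}$, and since $g$ preserves volume, the lemma applies with $q=1$. This proves the claim.

Put $q_0=d-1$, $A=m_2(V_{d-1})$ and $e_j=\nu_j(V_{q_j})$. The order of the blocks gives $V_{q_j}\le V_{q_{j-1}}$. So Proposition \ref{propG} yields, with $\beta=Ce^{-ck}$,
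\[
|\nu_j(G)-\nu_{j-1}(1)\,m_2(\mathcal K_jG)|\le\beta\kappa\,e_{j-1}\|G\|_{q_j}.
\]
Taking $G=1$ and $G=V_{q_j}$, we get
\[
|\nu_j(1)-\nu_{j-1}(1)|\le\beta\kappa e_{j-1},\qquad e_j\le A\kappa\,\nu_{j-1}(1)+\beta\kappa e_{j-1}.
\]
By the choice of $k$, the number $\delta_n=4AJ\beta\kappa^2$ is $O(n^2e^{-\gamma N})$. Once $\delta_n\le1$, induction gives $e_j\le4A\kappa$ and $|\nu_j(1)-1|\le j\delta_n/J$ for all $j\le J$. Thus both moments are within $\delta_n$ of $1$, and $\E(Z_n-1)^2\le3\delta_n$. This is summable, so $Z_n\to1$ almost surely.
\end{proof}

\section{Quenched LDP for one-dimensional and conformal systems}\label{conformal}

\begin{theorem}\label{thmC}
Under (H1), (H2) and (C), the quenched LDP holds.
\end{theorem}

Under (C) the exponents of an ergodic measure are all equal, so $u\in\{0,d\}$. If $u=0$, then $h=\chi=0$. By Corollary \ref{corE} the measure is then $Q_*=\PP\otimes\mu$, where $\mu$ is the stationary measure. The other ergodic measures are joined by means of the covering property. A given interval may contract forever, so we need repeated attempts.

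\begin{lemma}\label{lemC}
Let $Q$ be ergodic with $u(Q)=d$. There is $C$ such that, for every small $\gamma$, the inequality
\begin{equation}\label{cover}
(T^N_\w)_*\big(m|_{\cT_N(Q,C\gamma)}\big)\ge e^{-N(I(Q)+C\gamma)}\,m
\end{equation}
holds with probability tending to $1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{volume}. Choose $r_0>0$ such that $A=\{r\ge2r_0\}$ has $\hat Q(A)>1/2$. Cover $M$ by closed balls $U_1,\dots,U_s$ of radius $r_0$. Since the maps are onto, there are $k$ and $p_0>0$ with $\PP(T^k_\w U_i=M)\ge p_0$ for all $i$.

For a.e.\ $\hat\omega$, the times $t$ with $\hat Q_{\hat\omega}(\hat F^{-t}A)=\hat Q_{\sigma^t\hat\omega}(A)>1/2$ have positive density, by Birkhoff's theorem. Let $t$ be a large such time and $n=\lfloor t/(1+\gamma)\rfloor$. For some $i$, the set $G_n\cap\hat F^{-t}A\cap\{x_t\in U_i\}$ has $\hat Q_{\hat\omega}$-measure at least $1/(4s)$. For $p$ in this set, $U_i$ lies within distance $r(\hat F^tp)$ of $x_t$. By \eqref{count}, Lemma \ref{lemB}(c) and Theorem \ref{thmE},
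\begin{equation}\label{local}
(T^t_\w)_*\big(m|_{\cT_n(Q,\gamma)}\big)\ge e^{-t(I(Q)+C\gamma)}\,m|_{U_i}.
\end{equation}

Call $t$ favourable if \eqref{local} holds for some $i$, and let $i(t)$ be the least such index. This depends only on $\omega_1,\dots,\omega_t$. The number of favourable times in $[(1-\gamma)N,N-k]$ tends to infinity almost surely. Select such times one after the other, each as early as possible and at least $k$ steps after the previous one. At each selected time $t$, the next $k$ maps send $U_{i(t)}$ onto $M$ with conditional probability at least $p_0$. The probability that the first $j$ attempts exist and all fail is at most $(1-p_0)^j$. So, with probability tending to $1$, some attempt succeeds.

For a successful $t$, the map $g=T^{N-t}_{\sigma^t\w}$ sends $U_{i(t)}$ onto $M$. Its Lipschitz constant is at most $\prod_{(1-\gamma)N<j\le N}L(\omega_j)$, which is at most $e^{C\gamma N}$ with probability tending to $1$. Then $g_*(m|_{U_{i(t)}})\ge e^{-dC\gamma N}m$. Since $\cT_n(Q,\gamma)\subset\cT_N(Q,C\gamma)$, inequality \eqref{local} implies \eqref{cover}.
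\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We prove \eqref{goal} for $Q=\sum a_iQ_i+a_*Q_*$, where $u(Q_i)=d$. Fix $N$ so large that, for each $Q_i$, the event where \eqref{cover} fails has probability at most $\gamma$, and the integral of $\frac1N\sum_{j\le N}\log L(\omega_j)$ over this event is at most $\gamma$. This is possible by Lemma \ref{lemC} and uniform integrability.

Cut the first $t_n=N\lfloor(1-a_*)n/N\rfloor$ steps into blocks of length $N$, and assign $Q_i$ to $a_in/N+O(1)$ consecutive blocks. On each block we use \eqref{cover} if it holds. Otherwise we use the bound $(T^N_\w)_*m\ge\prod_{j\le N}L(\omega_j)^{-d}\,m$, which follows from surjectivity. Let $\mathcal A$ be the set of points whose orbit is typical on every block where \eqref{cover} holds. Composing these inequalities and applying the strong law of large numbers, we obtain, almost surely for large $n$,
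\[
(T^{t_n}_\w)_*(m|_{\mathcal A})\ge e^{-n(I(Q)+C\gamma)}\,m ,
\]
and the other blocks take up at most $C\gamma n$ steps. If $a_*=0$, this proves \eqref{goal}.

Suppose that $a_*>0$. The function $I$ vanishes only at $Q_*$. By Remark \ref{window}, the set $\cT_{n-t_n}(Q_*,\gamma)$ associated with $\sigma^{t_n}\w$ has volume tending to $1$ almost surely. The points of $\mathcal A$ which lie in it at time $t_n$ belong to $\cT_n(Q,C\gamma)$, and \eqref{goal} follows.
\end{proof}

\section{Birkhoff sums and the annealed rate}\label{birkhoff}

We finally state the result in the form considered in \cite{ANV}. For a continuous $\varphi:M\to\mathbb R$ put
\[
c(a)=\min\{\chi(Q)-h(Q):Q\in\cI,\ Q(\varphi)=a\},\qquad a_+=\max_{Q\in\cI}Q(\varphi),
\]
with $\min\emptyset=\infty$.

\begin{corollary}\label{level1}
Assume the hypotheses of Theorem \ref{thmV} or of Theorem \ref{thmC}, and let $\mu$ be the stationary measure. For $\PP$-a.e.\ $\w$, every continuous $\varphi$ with $\mu(\varphi)=0$ and every $a\in(0,a_+)$,
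\[
\lim_{n\to\infty}\frac1n\log m\{x:S_n\varphi(\w,x)>na\}=-c(a)<0 .
\]
For $a>a_+$ this set is empty for all large $n$.
\end{corollary}

\begin{proof}
By the contraction principle, $S_n\varphi/n$ satisfies an LDP with rate $c$. The function $c$ is convex and lower semicontinuous, and it is finite exactly on a compact interval, so it is continuous there. It vanishes only at $0$, by Corollary \ref{corE}, and so it is increasing on $[0,a_+]$. This gives the limit. The last claim holds because all limit points of empirical measures lie in $\cI$.
\end{proof}

\begin{example}[The two rates differ]\label{gap}
Let $T_\omega x=2x+\omega$ on the circle, with $\omega$ uniform, and let $\varphi(x)=\cos2\pi x$. This system is uniformly expanding, preserves $m$, and is covered by Example \ref{circle}. Under $R$ the positions $x_k$ are independent and uniform. So the annealed rate $c_{\rm ann}(a)$ is Cram\'er's: it is the least relative entropy of a law on the circle under which $\varphi$ has mean $a$. For $0<a<1$ the only minimizer has density $g$ proportional to $e^{\theta\varphi}$, with $\theta>0$.

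Here $\ell=D_0=1$. If $Q(\varphi)=a$, then \eqref{sup} gives
\[
I(Q)\ge H_1(Q)/2\ge H_0(Q)\ge c_{\rm ann}(a).
\]
Equality would force $x_0$ and $x_1$ to be independent with density $g$. Then $\omega_1=x_1-2x_0$ would satisfy $Q(e^{2\pi i\omega_1})=\hat g(1)\hat g(2)>0$, which is impossible since $\omega_1$ is uniform. Hence $c(a)>c_{\rm ann}(a)$ for every $a\in(0,1)$. In this example the quenched upper bound of \cite{ANV} is not attained, however small the deviation.
\end{example}

\begin{thebibliography}{99}

\bibitem{ANV} R. Aimino, M. Nicol, S. Vaienti, {\em Annealed and quenched limit theorems for random expanding dynamical systems}, Probab. Theory Relat. Fields, {\bf 162}, (2015)

\bibitem{Al} E.M. Alfsen, {\em Compact convex sets and boundary integrals}, Springer, (1971)

\bibitem{ALS} A. Ayyer, C. Liverani, M. Stenlund, {\em Quenched CLT for random toral automorphism}, Discrete Contin. Dyn. Syst., {\bf 24}, (2009)

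\bibitem{BB} J. Bahnm\"uller, T. Bogensch\"utz, {\em A Margulis--Ruelle inequality for random dynamical systems}, Arch. Math., {\bf 64}, (1995)

\bibitem{BS} P. Baxendale, D. Stroock, {\em Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Relat. Fields, {\bf 80}, (1988)

\bibitem{BH} S. Ben Ovadia, Y. Hafouta, {\em Thermodynamic formalism out of equilibrium Part III: local limit theorem and statistical properties}, arXiv:2609.12104

\bibitem{BR} S. Ben Ovadia, F. Rodriguez Hertz, {\em Neutralized local entropy and dimension bounds for invariant measures}, Int. Math. Res. Not., (2024)

\bibitem{BCG} A. Blumenthal, M. Coti Zelati, R. Gvalani, {\em Exponential mixing for random dynamical systems and an example of Pierrehumbert}, Ann. Probab., {\bf 51}, (2023)

\bibitem{Bo} T. Bogensch\"utz, {\em Entropy, pressure, and a variational principle for random dynamical systems}, Random Comput. Dynam., {\bf 1}, (1992)

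\bibitem{BLT} D. Burguet, G. Liao, Y. Tong, {\em Entropic continuity of Lyapunov exponents in arbitrary dimension}, arXiv:2611.34165

\bibitem{BCS} J. Buzzi, S. Crovisier, O. Sarig, {\em Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math., {\bf 230}, (2022)

\bibitem{CCW} A. Carbery, M. Christ, J. Wright, {\em Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc., {\bf 12}, (1999)

\bibitem{CRT} Y.M. Chung, J. Rivera-Letelier, H. Takahasi, {\em Large deviation principle in one-dimensional dynamics}, Invent. Math., {\bf 218}, (2019)

\bibitem{Co} F. Comets, {\em Large deviation estimates for a conditional probability distribution. Applications to random interaction Gibbs measures}, Probab. Theory Relat. Fields, {\bf 80}, (1989)

\bibitem{Cr} H. Crauel, {\em Non-Markovian invariant measures are hyperbolic}, Stochastic Process. Appl., {\bf 45}, (1993)

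\bibitem{DZ} A. Dembo, O. Zeitouni, {\em Large deviations techniques and applications}, 2nd edition, Springer, (1998)

\bibitem{DD} J. DeWitt, D. Dolgopyat, {\em Conservative coexpanding on average diffeomorphisms}, arXiv:2503.06855

\bibitem{DKK} D. Dolgopyat, V. Kaloshin, L. Koralov, {\em Sample path properties of the stochastic flows}, Ann. Probab., {\bf 32}, (2004)

\bibitem{Do} T. Downarowicz, {\em Entropy in dynamical systems}, Cambridge University Press, (2011)

\bibitem{DF} D. Dragi\v cevi\'c, G. Froyland, {\em H\"older continuity of Oseledets splittings for semi-invertible operator cocycles}, Ergodic Theory Dynam. Systems, {\bf 38}, (2018)

\bibitem{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman, S. Vaienti, {\em A spectral approach for quenched limit theorems for random expanding dynamical systems}, Commun. Math. Phys., {\bf 360}, (2018)

\bibitem{DS} D. Dragi\v cevi\'c, J. Sedro, {\em Quenched limit theorems for expanding on average cocycles}, arXiv:2105.00548

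\bibitem{FLQ} G. Froyland, S. Lloyd, A. Quas, {\em Coherent structures and isolated spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems, {\bf 30}, (2010)

\bibitem{Ke} A. Kechris, {\em Classical descriptive set theory}, Springer, (1995)

\bibitem{K90} Y. Kifer, {\em Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc., {\bf 321}, (1990)

\bibitem{K91} Y. Kifer, {\em Large deviations for random expanding maps}, in {\em Lyapunov exponents}, Lecture Notes in Math., {\bf 1486}, Springer, (1991)

\bibitem{KL} Y. Kifer, P.-D. Liu, {\em Random dynamics}, in {\em Handbook of dynamical systems}, Vol. 1B, Elsevier, (2006)

\bibitem{Ku} H. Kunita, {\em Stochastic flows and stochastic differential equations}, Cambridge University Press, (1990)

\bibitem{LY} F. Ledrappier, L.-S. Young, {\em Entropy formula for random transformations}, Probab. Theory Relat. Fields, {\bf 80}, (1988)

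\bibitem{LZ} P.-D. Liu, Y. Zhao, {\em Large deviations in random perturbations of Axiom A basic sets}, J. London Math. Soc., {\bf 68}, (2003)

\bibitem{LZZ} X. Liu, X. Zhou, X. Zhou, {\em Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property}, arXiv:2611.10350

\bibitem{Ma} R. Ma\~n\'e, {\em A proof of Pesin's formula}, Ergodic Theory Dynam. Systems, {\bf 1}, (1981)

\bibitem{Mat} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, (1995)

\bibitem{Mi} M. Misiurewicz, {\em Diffeomorphism without any measure with maximal entropy}, Bull. Acad. Polon. Sci., {\bf 21}, (1973)

\bibitem{Ne} S. Newhouse, {\em Continuity properties of entropy}, Ann. of Math., {\bf 129}, (1989)

\bibitem{Y} L.-S. Young, {\em Some large deviation results for dynamical systems}, Trans. Amer. Math. Soc., {\bf 318}, (1990)

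\end{thebibliography}

\end{document}
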